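\documentclass{article}
\usepackage[a4paper]{geometry}
\usepackage{mathtools,amssymb,amsthm}
\newcommand{\kk}{\Bbbk}
\newcommand{\Fq}{\mathbb F_q}
\newcommand{\GL}{\mathbf{GL}}
\newcommand{\Pq}{\mathcal P_q}
\newcommand{\cW}{\mathcal W}
\newcommand{\cF}{\mathcal F}
\newcommand{\cN}{\mathcal N}
\newcommand{\bH}{\mathbf H}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\cone}{cone}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{plain}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{example}[definition]{Example}

\title{Ext-groups of $\GL_d(\Fq)$ in non-defining characteristic:\\ all degrees via the quantum Schur algebra}
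\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G=\GL_d(\Fq)$, and let $\kk$ have characteristic $p>0$ with $p\nmid q(q-1)$. The methods of Cline--Parshall--Scott, Shalotenko and Deturck compare Ext-groups over $\kk G$ with Ext-groups over the $q$-Schur algebra in a bounded range of degrees. We give a formula valid in every degree and for every pair of modules coming from the $q$-Schur algebra, including all simple modules of the unipotent blocks. It writes Ext over $\kk G$ as an explicit direct sum of hyper-Ext groups over the $q$-Schur algebra, one of which is Ext over the $q$-Schur algebra itself. The formula holds for all $d$ when $q$ has odd order modulo $p$. Using a theorem of Eteve, it holds for all $d$ whenever $q$ is not a primitive root modulo $p$. When $q$ is a primitive root modulo $p^2$ and $d\ge p-1$, the comparison map is not even injective.
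\end{abstract}

\section{Introduction}

Let $q$ be a power of a prime $r$, and put $G_d=\GL_d(\Fq)$. Let $\kk$ be an algebraically closed field of characteristic $p>0$ with $p\nmid q(q-1)$, and let $\ell\ge2$ be the order of $q$ in $\kk$. By work of Takeuchi \cite{Tak} and Cline, Parshall and Scott \cite{CPS}, a quotient $C_d$ of $\kk G_d$ is Morita equivalent to the $q$-Schur algebra $S_q(d,d)$. Every simple module in a unipotent block is a $C_d$-module. As in \cite{Det}, we view the equivalence as a functor $\beta$ from the category $\Pq^d$ of quantum polynomial functors to $C_d$-modules. It induces a comparison map
\begin{equation}\label{eq:comp}
\Ext^i_{\Pq}(F,F')\longrightarrow \Ext^i_{\kk G_d}(\beta F,\beta F').
\end{equation}

This map is bijective for $i\le \ell-1$ when $\beta F$ is trivial \cite[Theorem 12.4]{CPS}, and Shalotenko \cite{Sha} treated other modules in low degree. Deturck \cite[Theorem 1.1]{Det} attached bounds $p(F,\ell)$ and $i(F',\ell)$ to the two arguments. He proved that \eqref{eq:comp} is bijective up to their sum, and injective in the next degree. Some restriction of this kind is unavoidable, because the $q$-Schur algebra has finite global dimension. Beyond that range two questions arise. Do the extensions over the $q$-Schur algebra survive? And does the $q$-Schur algebra determine the remaining extensions?

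We answer both. The answer uses bounded complexes $D_n$ of bimodules over the $q$-Schur algebra of degree $n$ (Definition \ref{def:D}). They are bar complexes built from the $q$-Schur algebras, their duals and their comultiplication, and $D_n$ is acyclic unless $\ell$ divides $n$. We write $S_n$ for the regular bimodule and $\circ$ for the convolution of bimodules. A complex of bimodules $X$ can be evaluated on a pair of functors, and the cohomology of $X(F,F')$ is a hyper-Ext group over the $q$-Schur algebra (Section \ref{ss:bimod}). For instance, $H^*(S_d(F,F'))=\Ext^*_{\Pq}(F,F')$.

\begin{theorem}\label{thm:main}
Assume that one of the following conditions holds:
\begin{itemize}
\item[(a)] $\ell$ is odd;
\item[(b)] $r^\ell\ne1$ in $\kk$;
\item[(c)] $d<p\ell$, and $q$ is not a primitive root modulo $p^2$.
\end{itemize}
Then for all $F,F'\in\Pq^d$ and all $i$ there is a natural isomorphism
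\[
\Ext^i_{\kk G_d}(\beta F,\beta F')\simeq
\bigoplus_{\alpha_0+\alpha_1+\dots=d}
H^{\,i-2(\alpha_1+2\alpha_2+3\alpha_3+\cdots)}
\big((S_{\alpha_0}\circ D_{\alpha_1}\circ D_{\alpha_2}\circ\cdots)(F,F')\big).
\]
The inclusion of the summand $\alpha=(d,0,0,\dots)$ is the map \eqref{eq:comp}. In particular \eqref{eq:comp} is split injective in every degree, and $D^b(\Pq^d)\to D^b(\kk G_d)$ is faithful.
\end{theorem}

In cases (a) and (b) there is no bound on $d$, so the Sylow $p$-subgroups may be non-abelian. Up to order and shift, only finitely many complexes occur in the sum. This gives the following form of the result.

\begin{corollary}\label{cor:series}
For a partition $\lambda$ with $\ell|\lambda|\le d$, let $P_\lambda(t)$ be the Poincar\'e Laurent polynomial of the cohomology of $(S_{d-\ell|\lambda|}\circ D_{\ell\lambda_1}\circ D_{\ell\lambda_2}\circ\cdots)(F,F')$. Let $m_\lambda$ be the monomial symmetric function. Under the hypotheses of Theorem \ref{thm:main},
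\[
\sum_{i\ge0}\dim\Ext^i_{\kk G_d}(\beta F,\beta F')\,t^i=\sum_{\ell|\lambda|\le d}P_\lambda(t)\;m_\lambda(t^{2\ell},t^{4\ell},t^{6\ell},\dots).
\]
\end{corollary}

The next theorem shows that the hypotheses can be weakened, but not removed.

\begin{theorem}\label{thm:sharp}
\begin{enumerate}
\item If $q$ is not a primitive root modulo $p$, then the conclusions of Theorem \ref{thm:main} and Corollary \ref{cor:series} hold for every $d$.
\item If $q$ is a primitive root modulo $p^2$ and $d\ge\ell$, then \eqref{eq:comp} has a non-zero kernel in degree $2$ for some $F=F'$.
\end{enumerate}
\end{theorem}

Part 1 combines case (b) with a theorem from a recent preprint of Eteve \cite{Ete}. Nothing else in the paper depends on that preprint. One case remains open: $q$ is a primitive root modulo $p$ but not modulo $p^2$, and $d\ge p(p-1)$.

We prove Theorem \ref{thm:main} by decomposing the complex $E_d$ of derived homomorphisms between flag modules. This complex underlies the dg Schur algebra of Berry \cite{Ber}, which controls the derived category of the unipotent blocks. We determine it as a bimodule over the $q$-Schur algebra, and make no claim about its multiplication.

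Quillen's theorem \cite{Qui} gives the cohomology of $E_d$, and the work is to pass from cohomology to the complex. Transfers and Chern classes reduce this to one obstruction in each degree $\ell p^e$. We remove it with an automorphism that acts trivially on the $q$-Schur algebra and rescales the top Chern class. The use of transfers is in the tradition of Dold \cite{Dol}. The shape of the formula recalls the results of Cha{\l}upnik \cite{Cha} and Touz\'e \cite{Tou} on Frobenius twists, and $D_n$ is a two-sided analogue of the quantum de Rham complex of \cite{Det0}.

The paper has four more sections. Section \ref{s:morita} recalls the Morita equivalence and defines the complexes $D_n$. Section \ref{s:flag} describes the Ext-groups between flag modules. Section \ref{s:all} proves the decomposition. Section \ref{s:example} works out the case $d=\ell$, where the counterexample appears.

\section{The Morita equivalence and the complexes $D_n$}\label{s:morita}

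This section sets up the language of bimodules. Its only new result is Lemma \ref{lem:bar}. All complexes are cohomologically graded.

\subsection{Flag modules and bimodules}\label{ss:bimod}

For a composition $\nu$ of $n$, with zero parts allowed, let $\cF_\nu$ be the set of flags of type $\nu$ in $\Fq^n$, and let $M^\nu=\kk[\cF_\nu]$. The orbits $O_A$ of $G_n$ on $\cF_\nu\times\cF_\mu$ are indexed by the matrices $A$ of non-negative integers with row sums $\nu$ and column sums $\mu$. The stabilizer of a point of $O_A$ is an extension of $G_A=\prod_{i,j}G_{a_{ij}}$ by a group whose order is a power of $q$. The maps $e_A:x\mapsto\sum_{(x,y)\in O_A}y$ form a basis of $\Hom_{G_n}(M^\nu,M^\mu)$.

Let $\cW_n$ be the category of direct summands of finite sums of modules $M^\nu$. We use the following known facts.
\begin{itemize}
\item[(F1)] The algebra $C_n$ is the image of $\kk G_n$ in $\operatorname{End}_\kk(M^{(1^n)})$. The equivalence $\beta$ sends $\Lambda_q^\nu$ to $M^\nu$, and tensor products to Harish-Chandra induction \cite{BDK}, \cite[Section 2]{Det}.
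\item[(F2)] The category $\cW_n$ corresponds under $\beta$ to the category of tilting objects \cite[Section 3.3]{Don}. Hence $K^b(\cW_n)\simeq D^b(\Pq^n)$.
\item[(F3)] The functor $\Hom_{G_n}(M^{(1^n)},-)$ from $\cW_n$ to modules over the Hecke algebra is fully faithful. The endomorphism algebra of $\mathbf M=\bigoplus_\nu M^\nu$, summed over compositions with $n$ parts, is the $q$-Schur algebra \cite{DJ}.
\item[(F4)] The morphisms between the $M^\nu$ are generated by the pull-backs and push-forwards along the maps $\cF_{\nu'}\to\cF_\nu$, where $\nu'$ subdivides $\nu$ \cite[3.9]{BLM}.
\item[(F5)] Harish-Chandra induction and restriction are exact and biadjoint, and satisfy the Mackey formula. Up to natural isomorphism they do not depend on the parabolic subgroup containing a given Levi subgroup \cite{HL}.
\end{itemize}

\begin{definition}
A \emph{bimodule of size $n$} is a bilinear functor from $\cW_n^{op}\times\cW_n$ to $\kk$-vector spaces. Let $W$ be a projective resolution of the trivial $\kk G_n$-module. We put
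\[
S_n(M,N)=\Hom_{G_n}(M,N),\qquad S_n^\vee(M,N)=\Hom_\kk(M,N)_{G_n},\qquad E_n(M,N)=\Hom_{G_n}(W\otimes M,N).
\]
\end{definition}

By (F3), these bimodules are the same thing as bimodules over the $q$-Schur algebra. The trace identifies $S_n^\vee(M,N)$ with the dual of $S_n(N,M)$. Unless stated otherwise, maps between complexes of bimodules are taken in the derived category.

Let $X$ be such a complex and let $F,F'\in\Pq^n$. Choose bounded complexes $T,T'$ in $\cW_n$ that represent $\beta F,\beta F'$, and let $X(F,F')$ be the total complex of $X(T,T')$. This construction preserves quasi-isomorphisms in $X$. If $\varrho=\RHom_{C_n}(\mathbf M,\beta(-))$ denotes Ringel duality, then $X(F,F')=\RHom(\varrho F,X\otimes^L\varrho F')$, computed over the $q$-Schur algebra. The natural map $S_n\to E_n$, evaluated on $(F,F')$, induces \eqref{eq:comp}.

\subsection{Convolution}

Let $n=a+b$. Let $P=L\ltimes U$ be the stabilizer of $V'=\Fq^a$ in $V=\Fq^n$, with $L=G_a\times G_b$, and put $V''=V/V'$. Let $e_U$ be the averaging idempotent of $U$. Write $\Ind$ for Harish-Chandra induction, and $\Res M=e_UM$. Under $\beta$, the functor $\Res$ corresponds to precomposition with the sum functor of \cite[Section 3.2]{Det}.

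A flag $x$ in $V$ induces flags $x'$ in $V'$ and $x''$ in $V''$. The rule $e_Ux\mapsto x'\otimes x''$ identifies $\Res M^\nu$ with $\bigoplus_{\nu'+\nu''=\nu}M^{\nu'}\boxtimes M^{\nu''}$.

\begin{definition}
The \emph{convolution} of bimodules $X$ and $X'$ of sizes $a$ and $b$ is
\[
(X\circ X')(M,N)=(X\boxtimes X')(\Res M,\Res N).
\]
For a bimodule $X''$ of size $n$, we put $X''|=X''(\Ind-,\Ind-)$.
\end{definition}

Convolution is exact and associative, and it is commutative up to isomorphism by (F5). Since $\Ind$ and $\Res$ are biadjoint,
\begin{equation}\label{eq:adj}
\Hom(X\circ X',X'')\simeq\Hom(X\boxtimes X',X''|),
\end{equation}
both for bimodules and in the derived category. The unit $\iota:X\boxtimes X'\to(X\circ X')|$ is given by the term of the trivial double coset in the Mackey formula.

The exact functors $\Ind$ and $\Res$ induce maps
\[
m:E_a\circ E_b\to E_n,\qquad \Delta:E_n\to E_a\circ E_b,
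\]
where $m$ is adjoint under \eqref{eq:adj} to the map given by $\Ind$. Concretely, $\Delta$ restricts a cochain to $L$ and compresses it by $e_U$. The map $m$ inflates a cochain to $P$, composes it with $e_U$, and transfers it to $G_n$. In degree zero,
\[
m(f)=\sum_{g\in G_n/P}g\,fe_U\,g^{-1}.
\]

\subsection{The complexes $D_n$}

The map $m$ makes $S=\bigoplus_nS_n$ an algebra for convolution. The rule $f\mapsto fe_U$ does the same for $S^\vee=\bigoplus_n S_n^\vee$; this product is the transpose of $\Res$. Since $|U|=q^{ab}$, the normalized norm
\[
\cN:S^\vee\to S,\qquad \cN(f)=q^{-n(n-1)/2}\sum_{g\in G_n}gfg^{-1}\quad (f\in S_n^\vee),
\]
is a map of algebras.

\begin{definition}\label{def:D}
Let $D=\kk\circ^L_{S^\vee}S$ and $B=\kk\circ^L_{S^\vee}\kk$ be the reduced bar complexes, and let $D_n$ and $B_n$ be their parts of size $n$. Thus
\[
D_n^{-s}=\bigoplus_{\substack{a_1+\dots+a_s+b=n\\ a_1,\dots,a_s>0}}S^\vee_{a_1}\circ\dots\circ S^\vee_{a_s}\circ S_b .
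\]
The differential is the alternating sum of the products of adjacent factors, the last product being taken through $\cN$.
\end{definition}

Let $x_A\in S_n^\vee(M^\nu,M^\mu)$ be the class of the matrix unit attached to any point of $O_A$. These classes form a basis. Put $[a]!=\prod_{t=1}^a(q^t-1)$. Then $\cN(x_A)$ is a power of $q$ times $\prod_{i,j}[a_{ij}]!\;e_A$.

All of this is defined over $\mathbb Z[1/q]$, where $\cN$ is injective, so the product of $S^\vee$ determines that of $S$. Hence $D_n$ is determined by the integral $q$-Schur algebras and their comultiplication.

Let $h_j(\nu,\mu)$ be the number of ways to choose a matrix with row sums $\nu$, column sums $\mu$ and all entries divisible by $\ell$, together with a set of $j$ non-zero entries.

\begin{lemma}\label{lem:bar}
\begin{enumerate}
\item The cohomology of $B_n$ is concentrated in degree $-n$. For $n\ge2$ it vanishes on the pair of trivial modules $(\kk,\kk)$.
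\item We have $\dim H^{-j}D_n(M^\nu,M^\mu)\le h_j(\nu,\mu)$. In particular, $D_n$ is acyclic if $\ell\nmid n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix the number of rows and columns of our matrices. The $x_A$ then span an ordinary algebra, and so do the $e_A$. The complexes $B_n(M^\nu,M^\mu)$ and $D_n(M^\nu,M^\mu)$ are the parts of the corresponding ordinary bar complexes with row sums $\nu$ and column sums $\mu$.

For $(x,y)\in O_A$ put $\|A\|=\sum_{i,j}\dim(x_i\cap y_j)$. This is additive in $A$. Take $(x',y')\in O_{A'}$ and $(x'',y'')\in O_{A''}$, and put $x=x'\oplus x''$ and $y=y'\oplus y''$. By definition, $x_{A'}x_{A''}$ is a power of $q$ times $\sum_{u\in U}x_{A(u)}$, where $(x,uy)\in O_{A(u)}$. Write $u=1+h$ with $h\in\Hom(V'',V')$. Then
\[
\dim(x_i\cap uy_j)\le\dim(x_i'\cap y_j')+\dim(x_i''\cap y_j''),
\]
with equality if and only if $h(x_i''\cap y_j'')\subset x_i'+y_j'$. These conditions on $h$ are linear. Therefore, over $\mathbb Z[1/q]$,
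\[
x_{A'}x_{A''}=q^{\phi(A',A'')}x_{A'+A''}+(\text{terms $x_A$ with }\|A\|<\|A'\|+\|A''\|)
\]
for some integer $\phi(A',A'')$.

Use the basis $\gamma_A=\cN(x_A)/\prod[a_{ij}]!$ of $S$, and pass to the graded complexes for the filtration by $\|\cdot\|$. In the graded algebra we have $x_{A_1}\cdots x_{A_s}x_{A}=q^e x_{A_1+\dots+A_s+A}$ for some $e$. Dividing $x_{A_1}|\cdots|x_{A_s}|\gamma_A$ by this $q^e$ removes the factors $q^\phi$ from the differential. The same rescaling applies to $B_n$.

We obtain bar complexes of a commutative polynomial ring with one variable for each matrix entry. They compute tensor products, over the entries, of $\Tor^{\kk[x]}(\kk,\kk)$ and of $\Tor^{\kk[x]}(\kk,\Gamma)$ respectively. Here $\Gamma$ has a basis $(\gamma_a)_{a\ge0}$ with $x\gamma_{a-1}=(q^a-1)\gamma_a$.

The first Tor has one class in $\Tor_0$, of size $0$, and one in $\Tor_1$, of size $1$. This proves 1. The second has one class in $\Tor_0$ for each size $a\ge0$ divisible by $\ell$, and one in $\Tor_1$ for each such size $a>0$. This proves 2.
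\end{proof}

\section{Ext-groups between flag modules}\label{s:flag}

In this section we describe the graded bimodule $\bH_n=H^*(E_n)$ and the action of $m$ and $\Delta$ on it. As a vector space,
\begin{equation}\label{eq:orbits}
\bH_n(M^\nu,M^\mu)=H^*_{G_n}(\cF_\nu\times\cF_\mu)=\bigoplus_AH^*(G_A,\kk).
\end{equation}

\subsection{Quillen's theorem and Chern classes}

Fix a primitive $p$-th root of unity in $\overline{\mathbb F}_q$. Let $c_n\in H^{2n}(G_n,\kk)$ be the top Chern class of the natural representation over $\overline{\mathbb F}_q$. It restricts to $c_a\otimes c_b$ on $G_a\times G_b$.

The Sylow $p$-subgroups of $G_\ell$ are cyclic and act without non-zero fixed vectors, so $c_\ell\neq0$. One has $H^*(G_\ell,\kk)=\kk[c_\ell]\otimes\Lambda(e)$, with $e$ of degree $2\ell-1$. For $i\ge1$, let $\xi_i,\eta_i\in H_*(G_\ell,\kk)$ be dual to $c_\ell^i$ and $c_\ell^{i-1}e$. Let $\varepsilon$ be the canonical generator of $H_0(G_1,\kk)$. Quillen's theorem \cite[Theorem 3]{Qui} states that, for the block sum product,
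\[
\bigoplus_nH_*(G_n,\kk)=\kk[\varepsilon,\xi_1,\xi_2,\dots]\otimes\Lambda(\eta_1,\eta_2,\dots).
\]
We write $x^*$ for the cohomology class dual to a monomial $x$.

\begin{definition}
The \emph{type} of $x$ and of $x^*$ is the sequence $\alpha=(\alpha_0,\alpha_1,\dots)$ defined as follows. The integer $\alpha_0$ is the exponent of $\varepsilon$. For $i\ge1$, the integer $\alpha_i/\ell$ is the sum of the exponents of $\xi_i$ and $\eta_i$. Types add under tensor products. A type is \emph{pure of level $i$} if its support is contained in $\{i\}$, and \emph{mixed} if its support has at least two elements.
\end{definition}

\begin{lemma}\label{lem:quillen}
\begin{enumerate}
\item Restriction and transfer between $G_{a+b}$ and $G_a\times G_b$ preserve types.
\item If two monomials $x,y$ have no generator in common, then the transfer of $x^*\otimes y^*$ is a non-zero multiple of $(xy)^*$.
\item We have $c_n=(\xi_1^{n/\ell})^*$ if $\ell\mid n$, and $c_n=0$ otherwise. For $i\ge1$, multiplication by $c_n$ maps the pure part of level $i$ of $H^*(G_n,\kk)$ bijectively onto that of level $i+1$.
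\end{enumerate}
\end{lemma}

\begin{proof}
Restriction is dual to the product. Let $\delta$ be the coproduct dual to transfer. By the Mackey formula, $\delta(xy)$ is obtained from $\delta(x)\delta(y)$ by multiplying each homogeneous term by a power of $q$. The generators are primitive, because the proper standard Levi subgroups of $G_\ell$ have order prime to $p$. This gives 1 and 2.

Since $c_{a+b}$ restricts to $c_a\otimes c_b$, the cap products with the $c_n$ form a ring endomorphism. It sends $\varepsilon$ and $\eta_1$ to $0$, sends $\xi_1$ to $\varepsilon^\ell$, and sends $\xi_{i+1},\eta_{i+1}$ to $\xi_i,\eta_i$. Dualizing gives 3.
\end{proof}

\subsection{The decomposition by types}

By \eqref{eq:orbits}, the types give a decomposition $\bH_n=\bigoplus_\alpha\bH_\alpha$, over the types $\alpha$ with $\sum_i\alpha_i=n$. Let $\bH_n^{(i)}$ be the pure part of level $i$. Then $\bH_n^{(0)}=S_n$.

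For $i\ge1$, the part $\bH_n^{(i)}$ vanishes unless $n=\ell w$ for an integer $w$. In that case it lies in degrees between $2in-w$ and $2in$, and
\begin{equation}\label{eq:count}
\dim\bH_n^{(i)}(M^\nu,M^\mu)^{2in-j}=h_j(\nu,\mu).
\end{equation}
Cup product with $c_n$ is a map $E_n\to E_n[2n]$. By Lemma \ref{lem:quillen}, it sends $\bH_n^{(i)}$ isomorphically onto $\bH_n^{(i+1)}$ for $i\ge1$, and the top degree part of $\bH_n^{(1)}$ is $c_nS_n$.

For $\gamma\in H^*(\prod_i G_{\nu_i},\kk)$, let $[\gamma]\in\bH_n(M^\nu,M^\nu)$ be its image under Harish-Chandra induction. We call it a \emph{diagonal class}, since it is supported on the diagonal orbit.

\begin{proposition}\label{prop:types}
\begin{enumerate}
\item Each $\bH_\alpha$ is a sub-bimodule, generated by the diagonal classes of type $\alpha$.
\item The maps $m$ and $\Delta$ preserve types.
\item If $\alpha$ and $\alpha'$ have disjoint supports, then $m:\bH_\alpha\circ\bH_{\alpha'}\to\bH_{\alpha+\alpha'}$ is an isomorphism. Its inverse is the corresponding component of $\Delta$.
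\item If $n=\ell w$ and $0\le j\le w$, then $m$ maps $H^{2\ell-1}(E_\ell)^{\circ j}\circ(c_{n-\ell j}S_{n-\ell j})$ onto the part of degree $2n-j$ of $\bH_n^{(1)}$.
\end{enumerate}
\end{proposition}

\begin{proof}
1. The generators in (F4) act on \eqref{eq:orbits} by pull-back and push-forward along maps of orbits $O_{A'}\to O_A$. For such a map, the image of the smaller stabilizer in $G_A$ is a parabolic subgroup with Levi subgroup $G_{A'}$. So these operations are restrictions and transfers, up to powers of $q$, and they preserve types.

Now let $\gamma\in H^*(G_A,\kk)$. Let $\hat A$ be the composition formed by the entries of $A$, read row by row. Refining $x$ by $y$ defines a map $O_A\to\cF_{\hat A}$, which is bijective on equivariant cohomology. Hence the class $\gamma$ on $O_A$ is the composite of three maps: the pull-back $M^\nu\to M^{\hat A}$, the class $[\gamma]$, and the map $M^{\hat A}\to M^\mu$ given by the correspondence $O_A$.

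2. By 1 and \eqref{eq:adj}, it suffices to consider diagonal classes. We have $m\iota([\gamma]\otimes[\gamma'])=[\gamma\otimes\gamma']$. By the Mackey formula, $\Delta[\gamma]$ is diagonal on $\bigoplus M^{\nu'}\boxtimes M^{\nu''}$, and its components are given by the restrictions of $\gamma$.

3. Take $\gamma$ of type $\alpha$ and $\gamma'$ of type $\alpha'$, and apply this formula to $\Delta[\gamma\otimes\gamma']$. A term that moves a non-empty piece of $\gamma'$ to the first factor cannot have type $\alpha$ there. So the only term in $\bH_\alpha\circ\bH_{\alpha'}$ is that of the trivial double coset, namely $\iota([\gamma]\otimes[\gamma'])$. Thus this component of $\Delta$ is a left inverse of $m$.

For surjectivity, consider a diagonal class $[z_1^*\otimes\dots\otimes z_s^*]$ of type $\alpha+\alpha'$. Write $z_t=\pm x_ty_t$, where the types of $x_t$ and $y_t$ are supported in the supports of $\alpha$ and $\alpha'$ respectively. By Lemma \ref{lem:quillen}, the class is a multiple of the composite of $[x_1^*\otimes y_1^*\otimes\dots\otimes x_s^*\otimes y_s^*]$ with a pull-back and a push-forward. By (F5) we may permute the factors so that all the $x_t^*$ come first. The resulting class is in the image of $m$.

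4. Argue in the same way. A diagonal class of level $1$ and degree $2n-j$ has $j$ factors of the form $(\eta_1\xi_1^b)^*$, and each of them is a non-zero multiple of the transfer of $\eta_1^*\otimes(\xi_1^b)^*$.
\end{proof}

\subsection{The group $G_\ell$}

Let $Z$ be the bimodule of size $\ell$ that is $\kk$ on $(\kk,\kk)$ and vanishes as soon as one argument is $M^\nu$ with $\nu$ having at least two non-zero parts. The truncation $Y=\tau_{\ge1}\tau_{\le2\ell}E_\ell$ has cohomology $Z$ in degrees $2\ell-1$ and $2\ell$, and no other cohomology. We will need to know that it does not split.

\begin{lemma}\label{lem:nonsplit}
We have $Y\simeq\cone(\cN:S_\ell^\vee\to S_\ell)[-2\ell]$. Every map $Y\to Z[1-2\ell]$ is zero on cohomology.
\end{lemma}

\begin{proof}
Replace $W$ by a complete resolution in the definition of $E_\ell$. This gives a complex $\widehat E$ that computes Tate cohomology, and a map $E_\ell\to\widehat E$ that is bijective on cohomology in positive degrees. The class $c_\ell$ is non-zero on the cyclic Sylow subgroup, so it induces an isomorphism $\widehat E\simeq\widehat E[2\ell]$. The truncation of $\widehat E$ to the degrees $-1$ and $0$ is the cone of the norm. This proves the first statement.

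If the second statement fails, then $Y\simeq Z[1-2\ell]\oplus Z[-2\ell]$. Consider the complex
\[
J=(\kk\to M^{(1,\ell-1)}\to\kk),
\]
whose maps are pull-back and push-forward; their composite is $1+q+\dots+q^{\ell-1}=0$. The cohomology of $Z(\kk,J)$ has dimension $2$, so that of $Y(\kk,J)$ has dimension $4$. But the invariants $S_\ell(\kk,J)$ and the coinvariants $S_\ell^\vee(\kk,J)$ each have one-dimensional cohomology. By the first statement, the cohomology of $Y(\kk,J)$ has dimension at most $2$. This is a contradiction.
\end{proof}

\section{Ext-groups in all degrees}\label{s:all}

In this section we decompose $E_d$. We first map $D_n$ to a quotient of $E_n$. We then lift this map by induction, assuming a condition on the integers $\ell p^e$. Finally we verify that condition.

\subsection{A map from $D_n$ to a quotient of $E_n$}

Let $\bH_n^+$ be the sum of the $\bH_\alpha$ of size $n$ with $\alpha_0=0$. It vanishes if $\ell\nmid n$, and it lies in degrees at least $2n-w$ if $n=\ell w$.

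\begin{proposition}\label{prop:Q}
For every $n$ there is a complex $Q_n$ with maps $E_n[2n]\to Q_n\leftarrow D_n$ such that:
\begin{enumerate}
\item the first map identifies $H^*(Q_n)$ with $\bH_n^+[2n]$, and kills the types with $\alpha_0>0$;
\item the image of $H^0(D_n)$ in $H^0(Q_n)$ is $c_nS_n$.
\end{enumerate}
\end{proposition}

\begin{proof}
We build a model of $E$ with two strictly commuting actions of $S$, one of them twisted by the Chern classes.

For a finite-dimensional $\Fq$-vector space $V$, let $z^i(V)$ be Bloch's complex \cite{Blo} of cycles of codimension $i$ on the affine space $V\otimes\overline{\mathbb F}_q$. We take it in cubical form, tensored with $\kk$, and place it in non-positive degrees. By homotopy invariance, the pull-back $z^i(0)\to z^i(V)$ is a quasi-isomorphism. By the comparison with \'etale cohomology \cite{Sus,GL}, we have $z^i(0)\simeq\kk[2i]$. So $z^i(V)\simeq\kk[2i]$ in the derived category of $\GL(V)$-modules. If $\dim V=n$, the origin is an invariant cycle in $z^n(V)$. The resulting class in $H^{2n}(\GL(V),\kk)$ is the class of the zero section, that is, $c_n$.

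For a subspace $V'\subset V$ with quotient $V''$, we have a pull-back $z^i(V'')\to z^i(V)$ and a push-forward $z^i(V')\to z^{i+\dim V''}(V)$. These maps are strictly transitive. They also commute: for $V_1\subset V_2\subset V$, both composites send a cycle on $V_2/V_1$ to its preimage in $V_2$.

We also need compatible resolutions. Let $X(V)$ be the set of choices of a basis in every subquotient of $V$. Let $W(V)$ be the normalized chain complex of the contractible simplicial set $X(V)^{\bullet+1}$. It is a free resolution of $\kk$ over $\GL(V)$. For each subquotient $V_0$ of $V$, forgetting bases gives a map $W(V)\to W(V_0)$, and these maps are strictly transitive. For $V=\Fq^n$ put
\[
E_n^i(M,N)=\Hom_{G_n}(W(V)\otimes M,N\otimes z^i(V)),\qquad\text{so that } E_n^i\simeq E_n[2i].
\]

An element of $(S_a\circ E_b^i)(M,N)$ is an $L$-map $W(V'')\otimes e_UM\to e_UN\otimes z^i(V'')$. Compose it with $W(V)\to W(V'')$, with $e_U$ and with the pull-back of cycles. The result is a $P$-map, which we transfer to $G_n$. This defines a left action
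\[
S_a\circ E_b^i\to E_{a+b}^i,
\]
which induces $m$ on cohomology. Using $V'$ and the push-forward instead, we get a right action
\[
E_a^i\circ S_b\to E_{a+b}^{i+b}.
\]
By transitivity of the transfer, both actions are strictly associative, and they commute.

Let $Q_n$ be the part of size $n$ of the bar complex $\kk\circ^L_S\big(\bigoplus_bE_b^n\big)$ for the left action. By Proposition \ref{prop:types}, $\bigoplus_b\bH_b$ is the free left $S$-module on $\bigoplus_b\bH_b^+$. This gives 1. The right action makes $Q=\bigoplus_nQ_n$ a dg right $S$-module with $Q_0=\kk$. For $f\in S_n$, the class of $1\cdot f$ is $c_nf$.

View $Q$ as a right $S^\vee$-module through $\cN$, and discard all sizes larger than the one we need. We claim that the projection $Q\to Q_0=\kk$ has a section in the derived category of $S^\vee$-modules. We construct it one size at a time. The obstruction in size $n\geq1$ lies in
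\[
\Hom_{S^\vee}(\kk,Q_n[1])=\Hom(B_n,Q_n[1]),
\]
where $S^\vee$ acts trivially on $Q_n$.

This group is zero if $\ell\nmid n$. Let $n=\ell w$. By Lemma \ref{lem:bar}, $B_n$ has cohomology only in degree $-n$, while $Q_n[1]$ has cohomology in degrees at least $-w-1$. So the group vanishes if $n>w+1$. The only other case is $n=\ell=2$. There the group is $\Hom(H^{-2}B_2,Z)$, which vanishes because $H^{-2}B_2$ is zero on $(\kk,\kk)$. This proves the claim.

By extension of scalars, the section gives a map of right $S$-modules $D=\kk\circ^L_{S^\vee}S\to Q$. On $H^0$ it sends the class of $f\in S_n$ to $c_nf$. This gives 2.
\end{proof}

\subsection{The decomposition of $E_d$}

\begin{definition}
A positive multiple $n$ of $\ell$ is \emph{good} if $E_n$ has an endomorphism that is zero on $H^0(E_n)$ and acts on $c_nS_n$ by a non-zero scalar.
\end{definition}

Put $D_n^{(0)}=S_n$, and $D_n^{(i)}=D_n[-2in]$ for $i\ge1$. For a type $\alpha$, put
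\[
D_\alpha=D^{(0)}_{\alpha_0}\circ D^{(1)}_{\alpha_1}\circ D^{(2)}_{\alpha_2}\circ\cdots.
\]

\begin{theorem}\label{thm:split}
Suppose that every integer $\ell p^e\le d$ with $e\ge0$ is good. Then for every $n\le d$ there is an isomorphism $\bigoplus_\alpha D_\alpha\simeq E_n$, the sum being over the types of size $n$. It identifies $H^*(D_\alpha)$ with $\bH_\alpha$, and on $S_n$ it is the natural map.
\end{theorem}

\begin{proof}
We construct, by induction on $n$, a map $u_n:D_n^{(1)}\to E_n$ that induces an isomorphism onto $\bH_n^{(1)}$.

Such maps give the theorem. Indeed, for $i\ge1$ the map $c_n^{i-1}u_n:D_n^{(i)}\to E_n$ induces an isomorphism onto $\bH_n^{(i)}$. Multiply these maps and the natural map $S_{\alpha_0}\to E_{\alpha_0}$ by means of $m$. By Proposition \ref{prop:types}, we get $u_\alpha:D_\alpha\to E_n$ inducing an isomorphism onto $\bH_\alpha$. So the sum of the $u_\alpha$ is an isomorphism. We write $\pi_n^{(i)}:E_n\to D_n^{(i)}$ for the resulting projections.

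For $n=0$ there is nothing to do. If $\ell\nmid n$, take $u_n=0$, by Lemma \ref{lem:bar}. So let $n=\ell w>0$, and assume the result in all smaller sizes.

\medskip\noindent\emph{Step 1: the mixed types split off.}
For a mixed type $\alpha$ of size $n$, all the $\alpha_i$ are less than $n$, so $u_\alpha$ is already defined. Let $v_\alpha:E_n\to D_\alpha$ be the iterated coproduct followed by the projections $\pi^{(i)}_{\alpha_i}$. By Proposition \ref{prop:types}, $v_\alpha$ is bijective on $\bH_\alpha$ and kills the other types.

Each cohomological degree involves only finitely many types, so the sum of the $D_\alpha$ is also their product. Let $E'$ be the fibre of $(v_\alpha)_\alpha$. We obtain
\[
E_n\simeq E'\oplus\bigoplus_{\alpha\text{ mixed}}D_\alpha,\qquad H^*(E')=\bigoplus_{i\ge0}\bH_n^{(i)}.
\]
Put $R=\tau_{\le2n}E'$ and $\Omega=\tau_{\ge1}R$. Since $2n-w\geq1$ and $4n-w>2n$, we have $H^*(\Omega)=\bH_n^{(1)}$, and there is a triangle
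\begin{equation}\label{eq:triangle}
S_n\to R\to\Omega\to S_n[1].
\end{equation}
For $n=\ell$, we have $\Omega=Y$. For $n>\ell$, the map $u_\ell$ identifies $D_\ell^{(1)}$ with $Y$.

\medskip\noindent\emph{Step 2: maps to $\Omega$ are controlled by the top degree.}
Let $X$ be a complex with $\dim H^i(X)\le\dim H^i(\Omega)$ for all $i$, on every pair $(M^\nu,M^\mu)$. We claim that every map $f:X\to\Omega$ that is surjective on $H^{2n}$ is an isomorphism.

By the dimension hypothesis, it suffices to show that $H^{2n-j}(f)$ is surjective for $0\le j\le w$. We use induction on $j$. Let $j\ge1$, and suppose that $H^i(f)$ is bijective for $i>2n-j$. Let $K$ be the cokernel of $H^{2n-j}(f)$. The cone of $f$ has no cohomology above degree $2n-j$, and its cohomology in that degree is $K$. So there is a map $\Omega\to K[j-2n]$ that induces the quotient map on $H^{2n-j}$.

We also have a map $Y^{\circ j}\circ D^{(1)}_{n-\ell j}\to\Omega$. For $n=\ell$ it is the identity. For $n>\ell$, take the product map to $E_n$ and project to $E'$; the result lifts to $R$ because its source has no cohomology above degree $2n$. Compose with $\Omega\to K[j-2n]$, and apply \eqref{eq:adj} to get
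\[
g:Y^{\boxtimes j}\boxtimes D^{(1)}_{n-\ell j}\longrightarrow K|\,[j-2n].
\]
Suppose $K\neq0$. By Proposition \ref{prop:types}(4), $g$ is non-zero on the summand
\[
H^{2\ell-1}(Y)^{\boxtimes j}\boxtimes H^{2(n-\ell j)}\big(D^{(1)}_{n-\ell j}\big)
\]
of the cohomology.

Now $K$ is a quotient of $\bH_n^{(1)}$, so it vanishes on $(M^\nu,M^\mu)$ unless all parts of $\nu$ and $\mu$ are divisible by $\ell$. Therefore $K|\simeq Z^{\boxtimes j}\boxtimes K'$ for some bimodule $K'$. Our bimodules are modules over finite-dimensional algebras, and the source of $g$ has finite-dimensional cohomology, so the K\"unneth formula applies. It writes $g$ as a sum of tensor products $g_1\boxtimes\dots\boxtimes g_j\boxtimes g'$, where each $g_t$ maps $Y$ to a shift of $Z$. Some term is non-zero on the summand above. For that term, $g_1$ is a map $Y\to Z[1-2\ell]$ that is non-zero on cohomology. This contradicts Lemma \ref{lem:nonsplit}. Hence $K=0$, and the claim follows.

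\medskip\noindent\emph{Step 3: the integer $n$ is good.}
If $w$ is a power of $p$, this is the hypothesis. Otherwise choose $0<w'<w$ with $\binom{w}{w'}\ne0$ in $\kk$, and put $a=\ell w'$ and $b=n-a$. Let $\varphi$ be the composite
\[
E_n\xrightarrow{\ \Delta\ }E_a\circ E_b\xrightarrow{\ \pi_a^{(1)}\circ\,\pi_b^{(1)}\ }D_a^{(1)}\circ D_b^{(1)}\xrightarrow{\ u_a\circ\,u_b\ }E_a\circ E_b\xrightarrow{\ m\ }E_n ,
\]
where the two middle arrows are convolutions of maps. It is zero on $H^0$. For $f\in S_n$ we have $\Delta(c_nf)=(c_a\otimes c_b)\Delta(f)$, which has level $1$ in both factors. The projection formula gives
\[
\varphi(c_nf)=c_n\,m\Delta(f)=c_nfz,\qquad z=\sum_{g\in G_n/P}ge_Ug^{-1}.
\]

The central element $z$ acts on $M^\nu$ as $\sum_Az_Ae_A$. For $(x,y)\in O_A$, the scalar $q^{ab}z_A$ counts the pairs $(V',u)$ such that $\dim V'=a$, $u$ lies in the unipotent radical of the stabilizer of $V'$, and $ux=y$.

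We have $c_ne_A=0$ unless all entries of $A$ are divisible by $\ell$. If they are, the stabilizer of $(x,y)$ contains a group $C\simeq(\mathbb Z/p)^w$ for which $\Fq^n$ is a sum of $w$ pairwise non-isomorphic simple modules of dimension $\ell$. Modulo $p$ we need only count the pairs fixed by $C$. There are $\binom w{w'}$ stable subspaces $V'$. For each of them, $u=1$ is the only fixed element of the unipotent radical, because $\Hom_C(V/V',V')=0$.

Since $q^{ab}=1$ in $\kk$, we get $z_A=\binom w{w'}$ if $x=y$, and $z_A=0$ otherwise. So $\varphi$ acts on $c_nS_n$ by the scalar $\binom w{w'}$.

\medskip\noindent\emph{Step 4: the triangle \eqref{eq:triangle} splits.}
Take an endomorphism showing that $n$ is good. Compress it to the summand $E'$ and truncate, to obtain an endomorphism of $R$. Its restriction to $S_n$ is zero, because $\Hom(S_n,R)=\Hom(S_n,H^0R)$. So it factors through a map $s:\Omega\to R$. The composite $\Omega\to R\to\Omega$ is a non-zero scalar on $H^{2n}(\Omega)=c_nS_n$, so it is an isomorphism by Step 2. Hence the composite
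\[
u:\Omega\xrightarrow{s}R\to E'\to E_n
\]
induces an isomorphism onto $\bH_n^{(1)}$.

\medskip\noindent\emph{Step 5: identification of $\Omega$.}
Using $u$ in place of $u_n$, the argument at the start of the proof decomposes $E_n$ by types, with $\Omega$ as the pure summand of level $1$. By Proposition \ref{prop:Q}(1), the sum of the summands with $\alpha_0=0$ maps isomorphically onto $Q_n[-2n]$. This gives a projection $Q_n[-2n]\to\Omega$.

By Proposition \ref{prop:Q}(2), the composite $D_n[-2n]\to Q_n[-2n]\to\Omega$ is surjective on $H^{2n}$. By Lemma \ref{lem:bar} and \eqref{eq:count}, its source satisfies the dimension hypothesis of Step 2. So it is an isomorphism, and composing it with $u$ gives $u_n$.
\end{proof}

\subsection{Good integers}

It remains to produce the endomorphisms. We obtain them in the form $\psi-1$, where $\psi$ is induced by an automorphism.

\begin{proposition}\label{prop:auto}
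If $\ell$ is odd, or if $r^\ell\ne1$ in $\kk$, then every integer $n=\ell p^e$ is good.
\end{proposition}

\begin{proof}
Let $\theta$ be an automorphism of $G_n$, and suppose given an isomorphism $N\simeq\theta^*N$ that is natural in $N\in\cW_n$. Then twisting by $\theta$ gives an endomorphism $\psi$ of $E_n$. By naturality, $\psi$ is the identity on $H^0$, and $\psi(c_nf)=\theta^*(c_n)f$ for $f\in S_n$. If $\theta^*c_n=\kappa^nc_n$ with $\kappa\in\mathbb F_p^\times$ and $\kappa^\ell\ne1$, then $\kappa^n=\kappa^\ell\neq1$. In that case $\psi-1$ shows that $n$ is good.

Suppose $r^\ell\neq1$. Let $\theta$ raise all matrix entries to the power $r$. It permutes flags and preserves their relative positions, so it commutes with all the $e_A$. This gives the natural isomorphism. Frobenius multiplies Chern roots by $r$, so $\kappa=r$.

Suppose $\ell$ is odd. Let $\theta$ be the inverse transpose. Then $\theta^*c_n=(-1)^nc_n$, and $\kappa=-1$ satisfies $\kappa^\ell\ne1$ because $p$ is odd.

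To construct the natural isomorphism, put $M=M^{(1^n)}$. Taking orthogonal flags shows that $\theta^*$ preserves $\cW_n$. It also gives an isomorphism $M\to\theta^*M$ that exchanges the Hecke operators $T_i$ and $T_{n-i}$. Conjugation by the invertible operator $T_{w_0}$ exchanges them too. Composing the two, we get an isomorphism $M\to\theta^*M$ that commutes with the Hecke algebra. It induces isomorphisms of Hecke modules
\[
\Hom_{G_n}(M,N)=\Hom_{G_n}(\theta^*M,\theta^*N)\simeq\Hom_{G_n}(M,\theta^*N),
\]
natural in $N$. By (F3), they come from a natural isomorphism $N\simeq\theta^*N$.
\end{proof}

For $n=\ell$ we can use an automorphism of the block instead. By \cite{FS}, the principal block of $\kk G_\ell$ is a Brauer tree algebra whose tree is a line. Its edges $L_0=\kk,L_1,\dots,L_{\ell-1}$ run from the trivial character to the exceptional vertex, and the other vertices are the unipotent characters of the block. The exceptional multiplicity is
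\[
\mathsf m=\frac{|q^\ell-1|_p-1}{\ell},
\]
where $|\cdot|_p$ denotes the $p$-part. Thus $\mathsf m=1$ exactly when $q$ is a primitive root modulo $p^2$.

Let $P_i$ be the projective cover of $L_i$. If $\nu$ has at least two non-zero parts, then $M^\nu$ is projective and lifts to a sum of unipotent characters. So its component in the principal block is a sum of modules $P_i$ with $i\le\ell-2$.

\begin{proposition}\label{prop:brauer}
If $q$ is not a primitive root modulo $p^2$, then $\ell$ is good.
\end{proposition}

\begin{proof}
Here $\mathsf m>1$, so the quiver of the block has a loop $x$ at the vertex $L_{\ell-1}$. The products of $x$ with the other arrows are zero, and $x^{\mathsf m}$ equals the cycle through $L_{\ell-2}$. The other defining relations may be chosen not to involve $x$.

Since $p\nmid\mathsf m$, there is $\zeta\ne1$ in $\kk$ with $\zeta^{\mathsf m}=1$. The rule $x\mapsto\zeta x$ defines an automorphism of the basic algebra. The loop acts as zero on $\kk$ and on $P_0,\dots,P_{\ell-2}$. So twisting by this automorphism, and by the identity on the other blocks, fixes all objects and morphisms of $\cW_\ell$. It induces an endomorphism $\psi$ of $E_\ell$ that is the identity on $H^0$.

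The minimal resolution of $\kk$ begins
\[
P_0\leftarrow P_1\leftarrow\dots\leftarrow P_{\ell-1}\xleftarrow{\ x\ }P_{\ell-1}\leftarrow\dots\leftarrow P_0\leftarrow P_0,
\]
with the last term in homological degree $2\ell$. Only the marked differential involves $x$. Hence $\psi$ acts on $H^{2\ell}(G_\ell,\kk)$, and so on $c_\ell S_\ell$, by $\zeta^{\pm1}$. Take $\psi-1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} and Corollary \ref{cor:series}]
Propositions \ref{prop:auto} and \ref{prop:brauer} verify the hypothesis of Theorem \ref{thm:split}. Evaluate the decomposition of $E_d$ on $(F,F')$ and take cohomology. Sequences $\alpha$ with $\ell\nmid\alpha_i$ for some $i\ge1$ contribute nothing, by Lemma \ref{lem:bar}. The same argument applies to bounded complexes of functors, which gives faithfulness.

For the corollary, recall that convolution is commutative up to isomorphism. Group together the types for which $(\alpha_1/\ell,\alpha_2/\ell,\dots)$ is a rearrangement of $\lambda$. Their shifts sum to $m_\lambda(t^{2\ell},t^{4\ell},\dots)$.
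\end{proof}

For Theorem \ref{thm:sharp}(1) we use Eteve's local constancy theorem \cite[Section 1.2.1]{Ete}. For $\GL_n$ it reads as follows. Given $p$, $q$ and $n$, there is an integer $N$ such that, for every prime power $q'\equiv q \pmod{p^N}$, the categories of unipotent $\mathbb F_p$-representations of $\GL_n(\Fq)$ and $\GL_n(\mathbb F_{q'})$ are equivalent, by an equivalence that preserves the Deligne--Lusztig cohomology complexes. We only need the complex attached to the identity of the Weyl group, which is the complete flag module.

\begin{proof}[Proof of Theorem \ref{thm:sharp}(1)]
Let $n=\ell p^e$. If $S_n\to E_n$ has a retraction, then the complementary projector shows that $n$ is good.

Since $\mathbf M$ is a tilting $C_n$-module, the functor $X\mapsto\RHom_{C_n}(\mathbf M,X\otimes^L_{C_n}\mathbf M)$ is an equivalence between derived categories of bimodules. It sends $C_n\to\RHom_{\kk G_n}(C_n,C_n)$ to $S_n\to E_n$. So the existence of a retraction depends only on the category of unipotent modules together with its subcategory of $C_n$-modules. That subcategory consists of the subquotients of sums of copies of $M^{(1^n)}$. It is therefore preserved by Eteve's equivalence, after extension of scalars to $\kk$.

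By Dirichlet's theorem, there is a prime $r'$ that is a primitive root modulo $p^2$. Its positive powers are dense in $\mathbb Z_p^\times$, so one of them, say $q'$, is congruent to $q$ modulo $p^N$. Then $q'$ has order $\ell$ in $\kk$, and $(r')^\ell\ne1$ because $\ell<p-1$. By Proposition \ref{prop:auto} and Theorem \ref{thm:split}, the retraction exists for $q'$. Hence it exists for $q$. So every $\ell p^e$ is good, and Theorem \ref{thm:split} applies for all $d$.
\end{proof}

\section{An example: the case $d=\ell$}\label{s:example}

We end with the smallest non-semisimple case, which shows both the formula and its failure. For $a<\ell$ the norm $S_a^\vee\to S_a$ is an isomorphism, so $D_\ell\simeq\cone(\cN:S_\ell^\vee\to S_\ell)$.

\begin{example}
Suppose that $q$ is not a primitive root modulo $p^2$. Let $\beta F$ and $\beta F'$ be simple modules in the principal block of $\kk G_\ell$, and let $P_{F,F'}(t)$ be the Poincar\'e polynomial of $\Ext^*_{\Pq}(F,F')$. The map $S_\ell^\vee(F,F')\to S_\ell(F,F')$ can be non-zero on cohomology only in degree $0$. There its image consists of the maps that factor through a projective module, so it is zero. Corollary \ref{cor:series} gives
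\[
\sum_i\dim\Ext^i_{\kk G_\ell}(\beta F,\beta F')\,t^i=\frac{P_{F,F'}(t)+t^{2\ell-1}P_{F',F}(t^{-1})}{1-t^{2\ell}}.
\]
For the trivial module this is Quillen's series $(1+t^{2\ell-1})/(1-t^{2\ell})$.
\end{example}

\begin{proof}[Proof of Theorem \ref{thm:sharp}(2)]
Here $\mathsf m=1$, so $P_{\ell-1}$ is uniserial with factors $L_{\ell-1},L_{\ell-2},L_{\ell-1}$. The minimal resolution of $L_{\ell-1}$ over $\kk G_\ell$ begins
\[
P_{\ell-1}\leftarrow P_{\ell-2}\leftarrow P_{\max(\ell-3,0)}.
\]
Hence $\Ext^2_{\kk G_\ell}(L_{\ell-1},L_{\ell-1})=0$.

The hook character with leg length $i$ occurs $\binom{\ell-1}{i}$ times in the lift of $M^{(1^\ell)}$. So $P_i$ occurs $\binom{\ell-2}{i}$ times in $M^{(1^\ell)}$, for $i\le\ell-2$. The annihilator of $P_0\oplus\dots\oplus P_{\ell-2}$ in the basic algebra is the socle of $P_{\ell-1}$. Over $C_\ell$, the projective cover of $L_{\ell-1}$ is therefore $P_{\ell-1}/\operatorname{soc}P_{\ell-1}$, whose radical is $L_{\ell-2}$. It follows that
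\[
\Ext^2_{C_\ell}(L_{\ell-1},L_{\ell-1})\simeq\Ext^1_{C_\ell}(L_{\ell-2},L_{\ell-1})\ne0.
\]
This settles the case $d=\ell$.

For $d>\ell$, tensor a non-zero class of this group with the identity of $M^{(1^{d-\ell})}$, and apply $\Ind$. The result is zero over $\kk G_d$. The functors $\Ind$ and $\Res$ restrict to exact functors between modules over $C_\ell\otimes C_{d-\ell}$ and modules over $C_d$, and the identity functor is a direct summand of $\Res\Ind$. So the induced class is non-zero over $C_d$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BLM} A. Beilinson, G. Lusztig and R. MacPherson, A geometric setting for the quantum deformation of $GL_n$, \emph{Duke Math. J.} 61 (1990).
\bibitem{Ber} R. Berry, The derived $l$-modular unipotent block of $p$-adic $\mathrm{GL}_n$, arXiv:2509.13088.
\bibitem{Blo} S. Bloch, Algebraic cycles and higher $K$-theory, \emph{Adv. Math.} 61 (1986).
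\bibitem{BDK} J. Brundan, R. Dipper and A. Kleshchev, Quantum linear groups and representations of $GL_n(\mathbb F_q)$, \emph{Mem. Amer. Math. Soc.} 149 (2001).
\bibitem{Cha} M. Cha{\l}upnik, Derived Kan extension for strict polynomial functors, \emph{Int. Math. Res. Not.} (2015).
\bibitem{CPS} E. Cline, B. Parshall and L. Scott, Generic and $q$-rational representation theory, \emph{Publ. Res. Inst. Math. Sci.} 35 (1999).
\bibitem{Det0} T. Deturck, Ext-group in the category of quantum polynomial functors via the quantum Frobenius twist, arXiv:2506.05827.
\bibitem{Det} T. Deturck, Cohomology of $\GL_d(\Fq)$ in non-defining characteristic via the quantum Schur algebra, arXiv:2606.20211.
\bibitem{DJ} R. Dipper and G. James, The $q$-Schur algebra, \emph{Proc. London Math. Soc.} 59 (1989).
\bibitem{Dol} A. Dold, Decomposition theorems for $S(n)$-complexes, \emph{Ann. of Math.} 75 (1962).
\bibitem{Don} S. Donkin, \emph{The $q$-Schur algebra}, London Math. Soc. Lecture Note Ser. 253, 1998.
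\bibitem{Ete} A. Eteve, Generic unipotent representations of finite reductive groups, arXiv:2611.16014.
\bibitem{FS} P. Fong and B. Srinivasan, Brauer trees in $GL(n,q)$, \emph{Math. Z.} 187 (1984).
\bibitem{GL} T. Geisser and M. Levine, The Bloch--Kato conjecture and a theorem of Suslin--Voevodsky, \emph{J. Reine Angew. Math.} 530 (2001).
\bibitem{HL} R. Howlett and G. Lehrer, On Harish-Chandra induction and restriction for modules of Levi subgroups, \emph{J. Algebra} 165 (1994).
\bibitem{Qui} D. Quillen, On the cohomology and $K$-theory of the general linear groups over a finite field, \emph{Ann. of Math.} 96 (1972).
\bibitem{Sha} V. Shalotenko, Ext groups between irreducible $\mathrm{GL}_n(q)$-modules in cross characteristic, arXiv:2010.01629.
\bibitem{Sus} A. Suslin, Higher Chow groups and \'etale cohomology, in \emph{Cycles, transfers, and motivic homology theories}, Ann. of Math. Stud. 143, 2000.
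\bibitem{Tak} M. Takeuchi, The group algebra of $GL_n(\mathbb F_q)$ and the $q$-Schur algebra, \emph{J. Math. Soc. Japan} 48 (1996).
\bibitem{Tou} A. Touz\'e, A construction of the universal classes for algebraic groups with the twisting spectral sequence, \emph{Transform. Groups} 18 (2013).
\end{thebibliography}

\end{document}
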